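\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\wtX}{\widetilde{X}}
\newcommand{\wtS}{\widetilde{S}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\p}{\partial_{\infty}}

\begin{document}

\title{Three-connected graphs in boundaries of CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Schreve and Stark found a group with two $\CAT(0)$ boundaries, exactly one of which contains a nonplanar graph. We give a short proof of their theorem, using a $2$-complex made of three tori and a M\"obius band. For one metric on this complex, the boundary of the universal cover contains $K_5$. For another, it contains no $3$-connected graph with more than four vertices.

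\medskip
\noindent
\textbf{AMS classification numbers}. Primary: 20F65. Secondary: 20F67, 20E06, 05C10.
\end{abstract}

\section{Introduction}

A word-hyperbolic group determines its boundary up to homeomorphism. By an example of Croke and Kleiner~\cite{CK}, a $\CAT(0)$ group need not. Schreve and Stark proved that two boundaries of one group can even be told apart by the finite graphs that embed in them.

\begin{Theorem}[{\cite[Theorem 1.1]{SS}}]\label{t:main}
There are locally $\CAT(0)$ complexes $X$ and $X'$, homeomorphic to each other, such that some nonplanar graph embeds in $\p\wtX$ and no nonplanar graph embeds in $\p\wtX'$.
\end{Theorem}

The purpose of this paper is to give a simpler proof. Graphs will be finite, and embeddings topological. A graph is \emph{$3$-connected} if it is simple, has at least four vertices, and cannot be disconnected by deleting at most two vertices. By Kuratowski's theorem~\cite{K}, every nonplanar graph contains an embedded $K_5$ or $K_{3,3}$. Both are $3$-connected, so Theorem~\ref{t:main} is a consequence of the following statement.

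\begin{Theorem}\label{t:precise}
There are homeomorphic compact locally $\CAT(0)$ $2$-complexes $X_0$ and $X_1$ such that $K_5$ embeds in $\p\wtX_0$, while no $3$-connected graph with more than four vertices embeds in $\p\wtX_1$.
\end{Theorem}

Our example is a reduced version of the one in~\cite{SS}, and its mechanism is due to Schreve and Stark. The boundary of $F_n\times\zz$ is a suspended Cantor set. One adds a horizontal circle that meets some of the suspension arcs and misses others, and then breaks this circle by shearing the product. Such shears were studied earlier by Bowers and Ruane~\cite{BR}.

The difficulty lies in excluding nonplanar graphs after the shear. Schreve and Stark determine the local path components of the boundary in four cases, deduce the path components of the complements of certain pairs of points, and then examine the possible positions of a vertex of the graph. Our proof needs none of these steps. We first use $3$-connectedness to place the whole graph, apart from some subarcs of edges, in a single suspended Cantor set. Because of the shear, all these subarcs run between two disjoint compact sets, so there are only finitely many. We can then count the vertices.

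The first step uses two familiar ideas. Following a tree toward the larger side of each separation is standard in the theory of tree-decompositions~\cite[Chapter 12]{D}. That the rays with a fixed infinite itinerary contain no tripod is observed in~\cite[Section 5]{SS}; see also the description of such rays by Croke and Kleiner~\cite{CK2}. We prove what we need directly.

Section~\ref{s:example} describes the two complexes. Section~\ref{s:K5} finds $K_5$ in the first boundary, and Section~\ref{s:none} bounds the $3$-connected graphs in the second. The latter argument also applies to the original example of Schreve and Stark (Remark~\ref{r:SS}).

\section{The example}\label{s:example}

Let $R$ be a wedge of three oriented circles $a,b,c$ of length one, let $S^1=\rr/\zz$, and give $M=R\times S^1$ the product metric. Let $w\colon\rr/4\zz\to R$ be the unit speed loop $aabb$. For $k\in\{0,1\}$, the formula
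\[
\gamma_k(u)=(w(u),ku)
\]
defines a closed local geodesic in $M$. Let $N_k$ be a flat M\"obius band of width two whose boundary is geodesic and has the same length as $\gamma_k$. Attach $\partial N_k$ to $M$ along $\gamma_k$, preserving arclength, and call the resulting compact $2$-complex $X_k$.

\begin{lemma}\label{l:homeo}
The complexes $X_0$ and $X_1$ are homeomorphic.
\end{lemma}

\begin{proof}
Let $f\colon R\to S^1$ send the vertex to $0$ and restrict to an orientation-preserving isometry on each of $a,b,c$. Then $f(w(u))=u$ in $S^1$. So the homeomorphism $(x,z)\mapsto(x,z+f(x))$ of $M$ takes $\gamma_0(u)$ to $\gamma_1(u)$. Extend it by stretching $N_0$ lengthwise onto $N_1$.
\end{proof}

\subsection{Blocks and walls in the universal cover}

We recall two standard facts from~\cite[Theorem II.11.1 and Chapter II.8]{BH}. First, gluing two $\CAT(0)$ spaces isometrically along a geodesic line gives a $\CAT(0)$ space in which both are convex. Second, if $C$ is a closed convex subset of a proper $\CAT(0)$ space $Z$ and $p\in C$, then $\p C$ is the closed subspace of $\p Z$ formed by the endpoints of the rays from $p$ that stay in $C$. In particular, if two closed convex sets $C$ and $D$ meet, then
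\begin{equation}\label{e:cap}
\p C\cap\p D=\p(C\cap D).
\end{equation}

The circle $\partial N_k$ is $\pi_1$-injective in both $M$ and $N_k$, so the universal cover $\wtX_k$ is a tree of spaces~\cite{SW}. Its \emph{blocks} are the copies of $\widetilde M=T\times\rr$, where $T$ is the tree covering $R$. Its \emph{strips} are the copies of $\widetilde N_k=\rr\times[-1,1]$. Each side of a strip is glued isometrically to a lift of $\gamma_k$ in a block, and the graph with a vertex for each block and an edge for each strip is a tree. By repeated gluing, $\wtX_k$ is $\CAT(0)$ and its blocks and strips are convex. Hence $X_k$ is locally $\CAT(0)$.

A \emph{wall} is the center line $\rr\times\{0\}$ of a strip. It is \emph{adjacent} to the two blocks that the strip joins. The complement of a wall $W$ has two components, whose closures $H$ and $H^*$ are the \emph{half-spaces} bounded by $W$. Since $W$ is convex, so are $H$ and $H^*$, and a ray starting on $W$ stays in one of them. Therefore
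\begin{equation}\label{e:cut}
\p H\cup\p H^*=\p\wtX_k,\qquad \p H\cap\p H^*=\p W.
\end{equation}

The boundary of a block $B=T\times\rr$ is the suspension of the Cantor set $\p T$. As in~\cite{CK,SS}, we call the two suspension points \emph{poles} and the suspension arcs \emph{longitudes}. We identify the complement of the poles with $\p T\times\rr$, where $(\xi,m)$ is the endpoint of a ray of slope $m$ whose projection to $T$ tends to $\xi$.

A wall $W$ adjacent to $B$ is parallel to a line $u\mapsto(\lambda(u),ku+n)$ in $B$, where $\lambda\colon\rr\to T$ is a lift of $w$ and $n\in\zz$. Writing $\lambda^\pm=\lambda(\pm\infty)$, we get
\begin{equation}\label{e:ends}
\p W=\{(\lambda^+,k),\ (\lambda^-,-k)\}\subset\p B.
\end{equation}
We call the longitudes over $\lambda^+$ and $\lambda^-$ \emph{partners}. The subwords $aa,ab,bb,ba$ of the cyclic word $w$ are distinct, so any two consecutive edges of $\lambda$ determine it as an oriented line. Hence either end of $\lambda$ determines the ordered pair $(\lambda^+,\lambda^-)$. In particular, a longitude has at most one partner.

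\section{A nonplanar graph before the shear}\label{s:K5}

\begin{Theorem}\label{t:K5}
The graph $K_5$ embeds in $\p\wtX_0$.
\end{Theorem}

\begin{proof}
Let $S=((a\cup b)\times\{0\})\cup N_0\subset X_0$. Attaching a disc to $a\cup b$ along $aabb$ gives a Klein bottle. Since we attach a M\"obius band instead, $S$ is the connected sum of a Klein bottle and a projective plane, a closed surface of Euler characteristic $-1$.

Let $\wtS$ be a component of the preimage of $S$ in $\wtX_0$. It consists of the strips of a subtree of the tree of spaces, together with one horizontal tree $T'\times\{n\}$ in each block of that subtree, where $T'\subset T$ covers $a\cup b$. A geodesic between points of $\wtS$ stays in the blocks and strips of this subtree, and its intersection with each block it meets is a segment with both endpoints in the horizontal tree. Horizontal trees are convex, so $\wtS$ is convex. Thus $\wtS$ is the universal cover of $S$, and is a proper $\CAT(0)$ space quasi-isometric to $\mathbb H^2$. The boundary of such a space is a circle~\cite[III.H.3.7 and III.H.3.9]{BH}.

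Fix a block $B$ that meets $\wtS$, say in $T'\times\{n\}$. By \eqref{e:cap}, the circle $\p\wtS$ meets $\p B$ exactly in $\p T'\times\{0\}$. Choose three longitudes over points of $\p T'$; each meets the circle in one interior point. Choose a fourth over the end of a ray labelled $ccc\cdots$; it misses the circle. The circle and the four longitudes form a copy of $K_5$, whose vertices are the three intersection points and the two poles.
\end{proof}

\section{No nonplanar graphs after the shear}\label{s:none}

Together with Lemma~\ref{l:homeo} and Theorem~\ref{t:K5}, the next result proves Theorem~\ref{t:precise}.

\begin{Theorem}\label{t:four}
A $3$-connected graph $\Gamma$ embedded in $\p\wtX_1$ has at most four vertices.
\end{Theorem}

Fix such a graph $\Gamma$. Its vertices have valence at least three, and it stays connected when at most two of its vertices and edges are deleted. This gives the following property.
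\begin{itemize}
\item[$(*)$] If $F\subset\Gamma$ has at most two points, then all vertices outside $F$ lie in one component of $\Gamma-F$.
\end{itemize}
Call a half-space $H$ bounded by a wall $W$ \emph{small} if $\Gamma\cap\p H$ is either a subset of $\p W$, or a subarc of a closed edge of $\Gamma$ whose endpoints are the two points of $\p W$.

\begin{lemma}\label{l:small}
Every wall $W$ bounds a small half-space.
\end{lemma}

\begin{proof}
Let $F=\Gamma\cap\p W$, and let $\Gamma_0$ be the component of $\Gamma-F$ given by $(*)$. Any other component contains no vertex, so it is an open subarc of an edge with both endpoints in $F$. As $\Gamma$ is simple, these endpoints are distinct and there is at most one such subarc. By \eqref{e:cut}, each component of $\Gamma-F$ lies in one of the closed sets $\p H$, $\p H^*$ and misses the other. The half-space whose boundary misses $\Gamma_0$ is small.
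\end{proof}

For each wall $W$, fix a small half-space $H_W$ bounded by $W$.

\begin{lemma}\label{l:block}
There is a block $B$ such that $B\subset H_W^*$ for every wall $W$ adjacent to $B$.
\end{lemma}

\begin{proof}
Otherwise, every block lies in $H_W$ for some adjacent wall $W$. Start at a point $p$ of any block, cross such a wall into the next block, and repeat. After crossing $W$ we are outside $H_W$, so we never backtrack. We obtain walls $W_1,W_2,\dots$ with
\[
p\in H_{W_1}\subset H_{W_2}\subset\cdots\qquad\text{and}\qquad d(p,W_n)\to\infty.
\]
The sets $\Gamma\cap\p H_{W_n}$ increase, so by smallness their union either has at most two points or lies in one closed edge. In both cases it misses a neighborhood of some vertex. Hence $\Gamma$ contains a tripod $Y$ disjoint from every $\p H_{W_n}$.

For $\xi\in Y$, the ray from $p$ to $\xi$ leaves $H_{W_n}$, and so meets $W_n$. Since $W_n$ is the center line of a flat strip and $p\notin W_n$, the first meeting is a transverse crossing. By convexity it is the only meeting. Denote the crossing point by $x_n(\xi)\in W_n\cong\rr$. Just before and just after the crossing, the ray is in different components of $\wtX_1-W_n$, and the same holds at these two times for nearby rays. Thus $x_n\colon Y\to\rr$ is continuous.

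Two points on different legs of a tripod can trade places without meeting, by using the third leg. That is, there are paths $\alpha,\beta\colon[0,1]\to Y$ with $\alpha(0)=\beta(1)$, $\alpha(1)=\beta(0)$, and $\alpha(s)\neq\beta(s)$ for all $s$. The function $x_n\circ\alpha-x_n\circ\beta$ takes opposite values at $0$ and $1$, so it vanishes at some $s_n$. By uniqueness of geodesics, the rays from $p$ to $\alpha(s_n)$ and $\beta(s_n)$ agree for time at least $d(p,W_n)$. If $s$ is the limit of a subsequence of $(s_n)$, it follows that $\alpha(s)=\beta(s)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Let $B$ be the block from Lemma~\ref{l:block}, and let $W$ range over its adjacent walls. A ray from $B$ to a point outside $\p B$ leaves every bounded neighborhood of $B$, so it crosses some $W$ and then stays in $H_W$. Thus $\p B$ and the sets $\p H_W$ cover $\p\wtX_1$. By \eqref{e:cut}, each $\p H_W$ meets the other sets of this cover only within $\p W$. Smallness and \eqref{e:ends} now show that $\Gamma$ is the union of $\Gamma\cap\p B$ and a family of subarcs of edges, which we call \emph{chords}. The interiors of the chords are disjoint from $\p B$ and from each other, and each chord joins two points of the form $(\lambda^+,1)$ and $(\lambda^-,-1)$.

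There are only finitely many chords. Indeed, give $\Gamma$ a path metric in which each edge has length one. Every chord runs between the disjoint compact sets
\[
\Gamma\cap(\p T\times\{1\})\qquad\text{and}\qquad\Gamma\cap(\p T\times\{-1\}).
\]
So the lengths of the chords have a positive lower bound, while $\Gamma$ has finite total length.

Removing the poles and the interiors of the chords from $\Gamma$ therefore leaves finitely many components. Each is a connected subset of $\p T\times\rr$, and so lies in one longitude. Hence $\Gamma$ is contained in a finite graph $\Lambda$ made of the chords and finitely many longitudes.

Now remove the poles from $\Lambda$. Each component of what remains is either one open longitude, or two partners joined by chords that all have the same two endpoints. Such a component has at most two points of valence three or more. By $(*)$, all vertices of $\Gamma$ other than the poles lie in one of these components. So $\Gamma$ has at most $2+2$ vertices.
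\end{proof}

\begin{remark}
The shear is used only to show that the chords are finite in number. For $k=0$, both ends of a chord lie in $\p T\times\{0\}$, and the copy of $K_5$ in Theorem~\ref{t:K5} has infinitely many chords.
\end{remark}

\begin{remark}\label{r:SS}
The argument of this section does not depend on our change of example. Schreve and Stark start with $\Sigma\times S^1$, where $\Sigma$ is a hyperbolic surface with two boundary geodesics $\alpha_0,\alpha_1$, and attach flat tori along $\alpha_0$, $\alpha_1$ and a fiber. Cut the first two tori along the $\alpha_i$ to get cylinders, and take their lifts as strips. Take as blocks the lifts of the union of $\Sigma\times S^1$ with the third torus. A block is then a product $Z\times\rr$ with $\p Z$ a Cantor set, and distinct lines in $Z$ covering the $\alpha_i$ share no endpoint. In the skewed metrics of~\cite{SS}, the lifts of $\alpha_0$ have nonzero slope, and so do the lifts of the homologous curve $\alpha_1$. Orient the curves so that these slopes $m_0,m_1$ are positive. The proof above then applies with $\p Z\times\{m_0,m_1\}$ and $\p Z\times\{-m_0,-m_1\}$ in place of $\p T\times\{1\}$ and $\p T\times\{-1\}$.
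\end{remark}

\end{document}
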